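\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{{\bf Remark}}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\RP}{\mathbb{RP}^3}

\title{A simple crystallization of the K3 surface from sixteen cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basak and Spreer showed by a computer search that the standard PL K3 surface has a simple, and hence minimal, crystallization. We prove their theorem by hand. We cut the $4$-torus into sixteen cubes, resolve the singular points of its Kummer quotient with copies of one $16$-simplex piece, and cancel dipoles.

Simple crystallizations of all connected sums of $\CP$, $S^2\times S^2$ and K3, with any orientations, follow. We also give a short proof that $\CP$ has only one simple crystallization.
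\end{abstract}

\noindent{\small {\em MSC 2020:} Primary 57Q15. Secondary 57Q05, 57K40, 05C15.}

\section{Introduction}

A pseudotriangulation of a closed $4$-manifold is {\em simple} if it has just five $0$-simplices and ten $1$-simplices, the least possible numbers. Its dual graph, with the natural edge coloring, is then a {\em simple crystallization}. Basak and Spreer \cite{BS} introduced these objects. Their main result is that the K3 surface with its standard PL structure has one. It follows that every connected sum of $\CP$, $S^2\times S^2$ and K3 has one, and so do both members of an exotic pair.

Their proof rests on two computations. The first, by Spreer and K\"uhnel \cite{SK}, resolves the sixteen singular points of a triangulated Kummer variety, using searches for bistellar moves, and yields a $17$-vertex triangulation of K3. The second is a randomized search which reduces this triangulation to a graph with $134$ vertices. The graph is printed in \cite{BS}, but the identification of its PL type depends on the machine-generated moves. Colored triangulations can now also be obtained from Kirby diagrams \cite{Bu,CC}, but they need not be simple. We know of no earlier proof of the theorem that avoids the computer.

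Here we give such a proof (Theorem~\ref{thm:main}). It has three parts.
\begin{enumerate}[(i)]
\item Cutting alternate corners off the sixteen unit cubes of $\mathbb{R}^4/2\mathbb{Z}^4$ gives a colored triangulation of the Kummer variety. The link of each singular point is the standard $\RP$ with eight tetrahedra.
\item This $\RP$ has an annulus in common with a $3$-sphere made of four tetrahedra. Splicing along the annulus resolves the singular point and creates four double edges in the dual graph.
\item The double edges in eleven of the cubes, and four ``ladders'' running through the other five, cancel the superfluous $1$-simplices.
\end{enumerate}
The PL type is standard by construction. The only table in the proof lists three connected graphs on eight vertices.

The plan of performing the Kummer construction on a triangulation comes from \cite{SK}, although our triangulation and our resolution are different. The subdivision in (i) is the classical Coxeter complex of type $\widetilde D_4$. The splice in (ii) is a relative of the ``quadricolor'' move by which Casali and Cristofori \cite{CC} attach $2$-handles. Dipole moves are due to Ferri and Gagliardi \cite{FG}.

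Section~\ref{sec:general} reproves two elementary facts from \cite{BS}. Section~\ref{sec:cp2} gives a short proof of a secondary result of that paper, the uniqueness of the simple crystallization of $\CP$. The construction for K3 occupies Sections~\ref{sec:res} and~\ref{sec:k3} and can be read directly after Section~\ref{sec:prelim}. Its consequences are drawn in Section~\ref{sec:sums}.

\section{Preliminaries}\label{sec:prelim}

We work in the PL category and use collars and regular neighborhoods as in \cite{RS}. A {\em pseudotriangulation} is a decomposition into embedded simplices in which two simplices may share several faces.

Throughout, $F=\{0,1,\omega,\omega^2\}$ is the field with four elements. A {\em pair} is a two-element subset of $F$, and its {\em sum} is the sum of its elements. Each nonzero element is the sum of exactly two pairs, and these are complementary. We use the color set $F$ in dimension three and $F\cup\{\infty\}$ in dimension four.

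\subsection{Colored graphs and crystallizations}

For the facts in this subsection see \cite{FGG}. A {\em colored graph} with color set $C$ is a finite loopless multigraph $\Gamma$ with one edge of each color at each vertex. To obtain its complex $M(\Gamma)$, take for each vertex of $\Gamma$ a simplex whose corners are colored bijectively by $C$. For each edge of color $c$, glue the two faces opposite to the color $c$, respecting colors. We say that $\Gamma$ {\em represents} the resulting space, and we give a vertex and its simplex the same name. Every colored pseudotriangulation of a closed manifold is the complex of its dual graph. The manifold is orientable exactly when the graph is bipartite. In that case an ordering of the colors, taken with opposite signs on the two vertex classes, defines an orientation.

For $D\subseteq C$, a {\em $D$-residue} is a component of the spanning subgraph with the edges of colors in $D$. The {\em type} of a simplex is its set of colors. The simplices of type $I$ correspond bijectively to the $(C\setminus I)$-residues, which represent their links. A colored graph is {\em contracted} if it is connected after deleting the edges of any one color. A {\em crystallization} is a contracted graph representing a closed manifold. Thus a graph representing a closed $4$-manifold is a simple crystallization if and only if
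\[
\text{it has exactly one $D$-residue for every set $D$ of three colors.}
\]

\subsection{Dipoles}

Let $\emptyset\ne I\subsetneq C$. Two vertices $x,y$ form an {\em $I$-dipole} if they are joined by an edge of each color in $I$ and lie in different $(C\setminus I)$-residues. For $j\notin I$ let $x_j,y_j$ be their neighbors along the color $j$. To {\em cancel} the dipole, delete $x$ and $y$, and join $x_j$ to $y_j$ by an edge of color $j$ for each $j\notin I$. All edges between surviving vertices are kept.

\begin{prop}[Ferri and Gagliardi \cite{FG}, see also \cite{FGG}]\label{prop:dipole}
If a colored graph represents a closed PL manifold, then cancelling a dipole gives a graph representing the same PL manifold.
\end{prop}

\begin{lemma}\label{lem:merge}
Let $|D|\ge2$. On the surviving vertices, cancelling an $I$-dipole $x,y$ unites the $D$-residues of $x$ and $y$ and leaves the other $D$-residues unchanged. In particular, if $D$ meets $I$, no $D$-residues are merged or split.
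\end{lemma}

\begin{proof}
For distinct $j,k\notin I$, the $\{j,k\}$-colored cycle through $x$ misses $y$. So $x_j$ and $x_k$ remain joined by a path in these two colors, and likewise $y_j$ and $y_k$. Because of the new edges, all the $x_j$ and $y_j$ with $j\in D\setminus I$ therefore lie in one new $D$-residue. This proves the first claim. If $D$ meets $I$, then $x$ and $y$ were in the same $D$-residue already.
\end{proof}

\subsection{The Kummer construction}\label{ssec:kummer}

The quotient of an oriented flat $4$-torus by a point reflection has sixteen singular points, each with a neighborhood that is a cone over $\RP$. The K3 surface, with its standard PL structure, is obtained by replacing sixteen disjoint such cones with copies of the oriented disk bundle over $S^2$ of Euler number $-2$; see \cite{Sp} or \cite[Section~3]{SK}. Any gluing maps compatible with the orientations may be used, since every orientation-preserving homeomorphism of $\RP$ is isotopic to the identity \cite{Bo,HR}.

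\section{Minimality and connected sums of simple crystallizations}\label{sec:general}

\begin{lemma}\label{lem:count}
A pseudotriangulation of a closed connected $4$-manifold with Euler characteristic $\chi$ has at least $6\chi-10$ facets. Equality holds if and only if it is simple.
\end{lemma}

\begin{proof}
Let $f_i$ be the number of $i$-simplices. We have $2f_3=5f_4$. We also have $3f_2-6f_3+10f_4=2f_1$, since links of $1$-simplices are $2$-spheres. Hence $f_4=6\chi+2f_1-6f_0$. Build up the complex one facet at a time, each adjacent to an earlier one. After the first facet, every new $0$-simplex brings four new $1$-simplices, so $f_1\ge 4f_0-10$. Thus $f_4\ge6\chi+2f_0-20\ge6\chi-10$, with equality exactly when $f_0=5$ and $f_1=10$.
\end{proof}

\begin{lemma}\label{lem:sum}
If two closed oriented $4$-manifolds have simple crystallizations, then so does their connected sum.
\end{lemma}

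\begin{proof}
Delete a vertex from each graph and join the loose edges according to color. The result represents the connected sum, and the choice of vertex classes realizes either relative orientation \cite{FGG}. Deleting a vertex does not disconnect a three-colored residue, since any two of its neighbors lie on a two-colored cycle through it. So any three colors span a connected subgraph of the new graph.
\end{proof}

\section{The simple crystallization of \boldmath{$\CP$}}\label{sec:cp2}

Let $P$ be the graph with vertices $b_a,w_d$ $(a,d\in F)$ in which $b_a$ and $w_d$ are joined by an edge of color $a+d$. This is the standard crystallization of $\RP$: the complex $M(P)$ is the boundary of the $4$-dimensional cross-polytope modulo the antipodal map. (The identification is spelled out in Section~\ref{ssec:cubes}.)

Gagliardi \cite{Ga} found an $8$-vertex crystallization of $\CP$. It is simple by Lemma~\ref{lem:count}.

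\begin{theo}[cf.\ \cite{BS}]
Any two simple crystallizations of $\CP$ are isomorphic, up to a permutation of the colors.
\end{theo}

\begin{proof}
Such a graph is bipartite and has eight vertices. Let $g_{ij}$ be the number of its $\{i,j\}$-colored cycles. Any three colors represent a $2$-sphere with eight triangles, so $g_{ij}+g_{jk}+g_{ik}=6$. These equations give $g_{ij}=g_{kl}$ for distinct $i,j,k,l$, and hence all $g_{ij}=2$.

Identify both vertex classes with $F$, so that the colors become five permutations of $F$, one of them the identity. Since $g_{ij}=2$, they are distinct and even. The even permutations of $F$ are the maps $x\mapsto mx+t$ with $m\neq0$, so we may view the colors as five lines in $F^2$. No three are concurrent, since a triple edge would contradict simplicity. No four are parallel, since they would form $P$, whereas any four colors represent $S^3$.

Suppose that two slopes each occur at least twice. After rescaling and translating the coordinates, four of the lines are
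\[
y=x,\qquad y=x+t,\qquad y=\omega x,\qquad y=\omega x+t'\qquad(t,t'\ne0).
\]
If $t'=\omega^2t$, the first line meets the last two at $x=0$ and $x=t$. Consider the two edges given by its other two points. Each two-colored cycle in these four colors contains both or neither, so they form a mod~$2$ cocycle on the dual cell complex of $S^3$. It is not a coboundary, because the other three colors span a connected graph. This is impossible, so $t'\ne\omega^2t$.

Three parallel lines realize every nonzero difference of intercepts, so the fifth line must have slope $\omega^2$. At the four intersection points of the displayed lines, $y+\omega^2x$ takes the distinct values $0$, $\omega t$, $\omega^2t'$, $\omega t+\omega^2t'$. Hence the fifth line passes through one of these points, a contradiction.

The slopes therefore have multiplicities $3,1,1$. We may assume that the repeated slope is $1$ and that the other two lines meet at the origin. The lines are then $y=\omega x$, $y=\omega^2x$ and $y=x+t$ for $t\ne0$.
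\end{proof}

\section{A colored resolution of the cone over \boldmath{$\RP$}}\label{sec:res}

Choose pairs $X,Y\subset F$ with different sums $\xi,\eta$, and let $\zeta=\xi+\eta$ be the third nonzero element. Let $H$ be the graph with vertices $b_a$ $(a\in X)$ and $w_d$ $(d\in Y)$ in which $b_a$ and $w_d$ are joined by two edges, of colors $a+d$ and $a+d+\zeta$. It is a $4$-cycle with every edge doubled, so it is contracted. The complex $M(H)$ is the join of two $2$-gons, a $3$-sphere with eight $1$-simplices.

Define a graph $R=R(X,Y)$ on sixteen vertices from $P$ and two copies $H',H''$ of $H$:
\begin{itemize}
\item for each $(a,d)\in X\times Y$, replace the edges $b_aw_d$ and $b'_aw'_d$ of color $a+d$ by edges $b_ab'_a$ and $w_dw'_d$ of that color;
\item join each vertex of $H'$ to its copy in $H''$ by an edge of color $\infty$.
\end{itemize}
The eight vertices of $P$ have no edge of color $\infty$, and the corresponding tetrahedra of the $4$-dimensional complex $M(R)$ are left unglued.

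The first operation creates four double edges: $b_ab'_a$ with colors $a+Y$ $(a\in X)$, and $w_dw'_d$ with colors $X+d$ $(d\in Y)$. We call them {\em marked}. They are disjoint, and there is exactly one with colors $I$ for each pair $I$ whose sum is not $\zeta$.

\begin{lemma}\label{lem:res}
\begin{enumerate}[\rm(a)]
\item $M(R)$ is a disk bundle over $S^2$ of Euler number $\pm2$, with boundary $M(P)$. Both $F$-residues of $R$ are contracted.
\item For each pair $I$, all $1$-simplices of type $I$ in $M(R)$ lie in $M(P)$, which has two of them. If a marked double edge has colors $I$, then its two ends contain different $1$-simplices of type $I$.
\item Given an orientation of $M(P)$, we can prescribe either $\zeta$ or $Y$ and still obtain Euler number $-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find an annulus common to $M(P)$ and $M(H)$. In either complex, let $t_{ad}$ $(a\in X,\ d\in Y)$ be the triangle dual to the edge $b_aw_d$ of color $a+d$. Two of these triangles with a common index lie in a common tetrahedron, so they share a side. The types of the four shared sides are the four pairs with sum $\xi$ or $\eta$. The remaining side of $t_{ad}$ has type $a+d+\{\xi,\eta\}$, as does that of $t_{a+\xi,d+\eta}$. These two sides are distinct, because the $\{a+d,a+d+\zeta\}$-colored cycle through $b_a$ misses $b_{a+\xi}$.

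Hence in both complexes the four triangles form the same embedded colored annulus $A$, bounded by two $2$-gons. The tetrahedra $b_a$ $(a\in X)$ lie on one side of it and the $w_d$ $(d\in Y)$ on the other. In $M(H)$ its boundary circles are the factors of the join, so they are unknotted. In $M(P)$ they are images of coordinate squares of the cross-polytope, so they are projective lines.

\smallskip
(a) Before the edges are replaced, $P$ describes a cone $o*M(P)$, and $H'\cup H''$ with its $\infty$-edges describes a suspension $\{o',o''\}*M(H)$. The replacement cuts these along $o*A$ and $o'*A$ and glues the two cuts to each other, side by side. The base $A$ is not doubled in the suspension, so $M(P)$ is closed up again by the gluing. The points $o$ and $o'$ become one point; let $S$ be its link.

Add an outer collar to $M(P)$ and remove a small open cone neighborhood of $o=o'$. The first piece is now $M(P)\times[-1,1]$, slit along $A\times[0,1]$. The second is a $4$-ball bounded by $M(H)$, slit along $A\times[0,1]$ in a boundary collar. Opening such a slit does not change a manifold, and it turns the two banks of the slit into a regular neighborhood $N(A)$ of $A$ in the boundary. The union of the two pieces is therefore $M(P)\times[-1,1]$ with a $4$-ball attached along $N(A)$. As $N(A)$ is an unknotted solid torus in $M(H)$, this ball is a $2$-handle. We obtain a cobordism from $M(P)$ to $S$, and in particular $S$ is a closed $3$-manifold.

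The graph of $S$ is the $F$-residue of $R$ on the vertices of $P$ and $H'$. In this graph each marked double edge is a dipole. Indeed, the cycle through $b_a$ in the two colors outside $a+Y$ uses only edges of $P$ at the $w_d$ with $d\notin Y$, so it misses $b'_a$. The case of $w_dw'_d$ is symmetric. The four color pairs are distinct, so by Lemma~\ref{lem:merge} we may cancel the four dipoles in turn.

The vertices $b_a$ $(a\notin X)$ and $w_d$ $(d\notin Y)$ remain. They keep their edge of color $a+d$, and they gain an edge of color $a+d+\zeta$ from the chain
\[
b_a,\quad w_{d+\zeta},\quad w'_{d+\zeta},\quad b'_{a+\zeta},\quad b_{a+\zeta},\quad w_d .
\]
The result is a copy of $H$. Thus $S\cong S^3$, and by Lemma~\ref{lem:merge} the graph of $S$ is contracted. So is the other $F$-residue, $H''$.

Now put back the cone over $S$ and read the cobordism backwards. We see a $4$-ball with one $2$-handle, attached along a knot whose exterior is the closure of $M(P)\setminus N(A)$. This is the exterior of a projective line, a solid torus, so the knot is trivial. The framing is $\pm2$ because $H_1(\RP)=\mathbb{Z}/2$. Removing the outer collar does not change the PL type.

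\smallskip
(b) The annulus $A$ contains all eight $1$-simplices of $M(H)$. So every $1$-simplex of type $I$ lies in $M(P)$, where there are two, one for each $(F\setminus I)$-colored $4$-cycle of $P$.

By symmetry it remains to consider $b_ab'_a$, with $I=a+Y$. The $1$-simplex of type $I$ in $b'_a$ is the one in $A$. This is the common side of the two triangles $t_{a+\xi,d}$ $(d\in Y)$, so it lies in $b_{a+\xi}$. It does not lie in $b_a$, because the $(F\setminus I)$-colored $4$-cycle of $P$ through $b_a$ contains $b_{a+\eta}$ and not $b_{a+\xi}$.

\smallskip
(c) The map $b_a\leftrightarrow w_a$ preserves the colors of $P$ and exchanges its vertex classes. So it reverses the orientation of $M(P)$. It carries $R(X,Y)$ to $R(Y,X)$, and these two therefore have the same $\zeta$ and opposite Euler numbers.

The transposition $\varphi$ of $\xi$ and $\zeta$ is an additive automorphism of $F$ with $\varphi(Y)=Y$. Applied to indices and colors, it preserves the vertex classes of $P$ and permutes the colors oddly, so it also reverses the orientation. Hence $R(X,Y)$ and $R(\varphi(X),Y)$ have opposite Euler numbers.
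\end{proof}

\section{A simple crystallization of the K3 surface}\label{sec:k3}

\subsection{A colored triangulation of the Kummer variety}\label{ssec:cubes}

Index the unit vectors $e_d$ of $\mathbb{R}^4$ by $d\in F$, in the order $0,1,\omega,\omega^2$. The torus $T=\mathbb{R}^4/2\mathbb{Z}^4$ consists of sixteen cubes $s+[0,1]^4$, where $s\in(\mathbb{Z}/2)^4$. The point reflection $\iota(x)=(1,1,1,1)-x$ acts on each cube as the reflection in its center.

Call a lattice point even or odd according to its coordinate sum. From each cube cut off the eight {\em corners}, that is, the simplices spanned by an odd point and its four neighbors in the cube. What remains is the cross-polytope spanned by the eight even points. Cone its boundary from the center. Eight of its tetrahedra are bases of corners, and the other eight are inscribed in the facets of the cube.

For a lattice point $x$ put $\kappa(x)=\sum_{d}x_d\,d\in F$. Give each even point $x$ the color $\kappa(x)$, and give odd points and centers the color $\infty$. In each cube, $\kappa$ takes every value on one antipodal pair of even points and on one antipodal pair of odd points. So every $4$-simplex receives all five colors. The coloring is $\iota$-invariant, and we obtain a colored pseudotriangulation $K$ of $T/\iota$.

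The cube $s$ contributes twelve facets to $K$:
\begin{itemize}
\item $u_a(s)$, the corner at the odd points with $\kappa=a$;
\item $b_a(s)$, the cone from the center over the base of that corner;
\item $w_d(s)$, the cone over the tetrahedron inscribed in the cube facets perpendicular to $e_d$.
\end{itemize}
If $v$ is odd and $\kappa(v)=a$, then its neighbor $v\pm e_d$ has color $a+d$. The face of the corner opposite to this neighbor lies in the cube facet through $v$ perpendicular to $e_d$. Hence the dual graph of $K$ has the following edges, for all $a,d\in F$ and all $s$:
\begin{equation}\label{eq:edges}
\begin{array}{lll}
\text{color }a+d:\quad & b_a(s)\,w_d(s),\quad & u_a(s)\,u_a(s+e_d);\\[2pt]
\text{color }\infty: & u_a(s)\,b_a(s), & w_d(s)\,w_d(s+e_d).
\end{array}
\end{equation}
In particular, the $b_a(s)$ and $w_d(s)$ span a copy $P(s)$ of $P$, which describes the cone at the singular point in the cube $s$.

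\begin{lemma}\label{lem:diag}
Let $I$ be a pair and $J=F\setminus I$. Then $K$ has eight $1$-simplices of type $I$. They can be labeled by the elements of $\{0,1\}^I\sqcup\{0,1\}^J$ so that the two in the cube $s$ are labeled by the restrictions $s|_I$ and $s|_J$.
\end{lemma}

\begin{proof}
Let $I=\{i,j\}$. The torus has two points of color $i$, exchanged by $\iota$; fix one of them, $v$. Each $1$-simplex of type $I$ in $K$ has exactly one lift starting at $v$. These lifts are the diagonals $\pm e_d\pm e_{d'}$ with $d+d'=i+j$, that is, with $\{d,d'\}=I$ or $J$. The sixteen cubes are the sixteen orthants at $v$, and the sign of $e_d$ in the cube $s$ is determined by $s_d$.
\end{proof}

\subsection{Resolving the singular points}

Orient $T$. In the graph \eqref{eq:edges}, replace each $P(s)$ by a graph $R(s)=R(X,Y)$ of Euler number $-2$, keeping all the $\infty$-edges. By Lemma~\ref{lem:res}(c) we may prescribe $Y$ or $\zeta$ in each cube.

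Five of the cubes form the path
\[
p_0=0000,\quad p_1=1000,\quad p_2=1100,\quad p_3=1110,\quad p_4=1111,
\]
whose steps have the directions $(d_1,d_2,d_3,d_4)=(0,1,\omega,\omega^2)$. In each of them choose $Y$ so that it contains no direction of a step to or from that cube. Then all the edges $b_aw_{d_r}$ of $P$ are still present in $R(p_{r-1})$ and in $R(p_r)$.

In the other eleven cubes prescribe $\zeta$:
\begin{equation}\label{eq:zeta}
\begin{array}{ll}
\zeta=1 & \text{for } s=0011,\ 0110,\ 1001,\ 1010;\\
\zeta=\omega & \text{for } s=0001,\ 0010,\ 0100;\\
\zeta=\omega^2\quad & \text{for } s=0101,\ 0111,\ 1011,\ 1101.
\end{array}
\end{equation}
Call the resulting graph $\Gamma$.

\begin{lemma}\label{lem:k3}
$\Gamma$ represents the K3 surface with its standard PL structure.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res}(a), we have replaced each of the sixteen cones in $K$ by a disk bundle of Euler number $-2$ with the same boundary. As the bundle has a collar, replacing a smaller concentric cone instead gives the same PL space. The smaller cones are disjoint, so this is the construction of Section~\ref{ssec:kummer}.
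\end{proof}

\subsection{Cancelling dipoles}

\begin{theo}[Basak and Spreer]\label{thm:main}
The K3 surface with its standard PL structure has a simple crystallization. It has $134$ vertices, and no pseudotriangulation of K3 has fewer than $134$ facets.
\end{theo}

\begin{proof}
We cancel dipoles in $\Gamma$ until any three colors span a connected graph. This suffices by Proposition~\ref{prop:dipole} and Lemma~\ref{lem:k3}, and the second sentence then follows from Lemma~\ref{lem:count} with $\chi=24$.

Call the $F$-residues {\em blocks}. Each $R(s)$ consists of two contracted blocks. The other four blocks are the graphs $U_a$ on the vertices $u_a(s)$, $s\in(\mathbb{Z}/2)^4$. By \eqref{eq:edges}, $U_a$ is the edge graph of a $4$-cube, and deleting the color $a+d$ splits it into the two halves $s_d=0$ and $s_d=1$.

\medskip\noindent
{\bf Step 1: the triples of colors containing $\infty$.}
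Let $I$ be a pair, $J=F\setminus I$ and $D=J\cup\{\infty\}$. The $D$-residues correspond to the $1$-simplices of type $I$. By Lemmas~\ref{lem:res}(b) and~\ref{lem:diag} there are eight of them. Moreover, each cube $s$ whose $\zeta$ is not the sum of $I$ has a marked double edge with colors $I$ joining the residues $s|_I$ and $s|_J$.

The cubes in \eqref{eq:zeta} thus define a bipartite graph on the $4+4$ residues, which depends only on the sum of $I$. Its edges are found by splitting the words $s$ in two:
\[
\begin{array}{c|c|l}
\text{sum of }I & \text{positions} & \text{edges}\\ \hline
1 & 12|34 & 00|01,\ 00|10,\ 01|00,\ 01|01,\ 01|11,\ 10|11,\ 11|01\\
\omega & 13|24 & 00|11,\ 01|01,\ 01|10,\ 01|11,\ 10|01,\ 10|11,\ 11|00,\ 11|01\\
\omega^2 & 14|23 & 00|01,\ 00|10,\ 00|11,\ 01|00,\ 01|01,\ 10|01,\ 11|00
\end{array}
\]
All three graphs are connected. Choose a spanning tree and cancel its seven double edges one after another. By Lemma~\ref{lem:merge}, each is a dipole when its turn comes, and a single $D$-residue remains.

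Do this for all six pairs $I$. The six rounds do not interfere, since the marked double edges are disjoint and $D$ meets every pair other than $I$. Now every triple containing $\infty$ spans a connected graph, and by Lemma~\ref{lem:merge} this persists under further cancellations.

Any three colors of $F$ meet every pair, so no blocks have merged, and the contracted blocks are still contracted. No vertex of the $U_a$ or of the $R(p_r)$ has been removed.

\medskip\noindent
{\bf Step 2: the blocks $U_a$.}
For $r=1,\dots,4$ cancel the $\infty$-edge $w_{d_r}(p_{r-1})\,w_{d_r}(p_r)$, which is a dipole because it joins different blocks. By Lemma~\ref{lem:merge}, cancelling an $\infty$-edge between two contracted blocks merges them into a contracted block. So all the $b_a(p_r)$ now lie in one contracted block $B$.

By the choice of the sets $Y$, these cancellations join $b_a(p_{r-1})$ to $b_a(p_r)$ by an edge of color $a+d_r$. The edge $u_a(p_{r-1})\,u_a(p_r)$ has the same color. For each $a\in F$ we therefore have a ladder with five rungs of color $\infty$:
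\[
\newcommand{\rail}[1]{\overset{a+d_{#1}}{\rule[.5ex]{2.4em}{.4pt}}}
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccc}
u_a(p_0)&\rail{1}&u_a(p_1)&\rail{2}&u_a(p_2)&\rail{3}&u_a(p_3)&\rail{4}&u_a(p_4)\\
\big|&&\big|&&\big|&&\big|&&\big|\\
b_a(p_0)&\rail{1}&b_a(p_1)&\rail{2}&b_a(p_2)&\rail{3}&b_a(p_3)&\rail{4}&b_a(p_4)
\end{array}
\]
Cancel the rungs $0,\dots,4$ from left to right. Rung $0$ is a dipole because it joins the different blocks $U_a$ and $B$. Once rung $r-1$ is cancelled, the ends of rung $r$ are joined by the colors $\infty$ and $a+d_r$. The residue of $u_a(p_r)$ in the other three colors is still the half $s_{d_r}=1$ of $U_a$, because $p_0,\dots,p_{r-1}$ lie in the other half. This residue does not contain $b_a(p_r)$, so rung $r$ is a dipole too.

For the colors $F\setminus\{a+d_r\}$, rung $0$ merges the half $s_{d_r}=0$ of $U_a$ with $B$, and rung $r$ merges the other half with it. As $a+d_r$ runs through $F$, the enlarged block $B$ is again contracted. The four ladders are disjoint, so we can treat them in turn. Afterwards every block is contracted.

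\medskip\noindent
{\bf Step 3: the triples of colors in $F$.}
The graph is connected. So as long as there are several blocks, some $\infty$-edge joins two of them, and we cancel it. We end with a single contracted block, which means that any three colors of $F$ span a connected graph. Together with Step~1, this shows that the graph is a simple crystallization.
\end{proof}

\begin{remark}
The number of vertices can be checked directly. The graph $\Gamma$ has $16\cdot20=320$ vertices and $36$ blocks. We cancel $6\cdot7=42$ double edges in Step~1, $4\cdot 4=16$ double edges in Step~2, and $35$ single edges in Steps~2 and~3 together. This leaves $320-2\,(42+16+35)=134$ vertices.
\end{remark}

\section{Simple crystallizations of connected sums and of an exotic pair}\label{sec:sums}

\begin{cor}
Every connected sum of copies of $\CP$, $S^2\times S^2$ and K3, with their standard PL structures and arbitrary orientations, has a simple, and hence minimal, crystallization.
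\end{cor}

\begin{proof}
The manifolds $S^4$, $\CP$ and $S^2\times S^2$ have crystallizations with $2$, $8$ and $14$ vertices respectively \cite{FGG,Ga,FG2}. These are simple by Lemma~\ref{lem:count}. Now apply Theorem~\ref{thm:main} and Lemmas~\ref{lem:sum} and~\ref{lem:count}.
\end{proof}

The manifolds $K3\,\#\,\overline{\CP}$ and $3\,\CP\,\#\,20\,\overline{\CP}$ are homeomorphic by Freedman's theorem \cite{Fr}. Donaldson's invariants show that they are not diffeomorphic \cite{Do,KM}, which in dimension four is the same as not being PL-homeomorphic. This recovers the remaining consequence drawn in \cite{BS}.

\begin{cor}
There are two simple crystallizations whose manifolds are homeomorphic but have different PL types.
\end{cor}

\end{document}
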